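# Resolutions of tensor product surfaces: the general surface of every bidegree, and all surfaces of bidegree (3,1)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of any characteristic. Put $S=\Bbbk[s,t]$, $T=\Bbbk[u,v]$, and give $R=S\otimes T$ its usual bigrading. Let $U\subseteq R_{a,b}$, with $a,b\ge1$, have basis $p=(p_1,\dots,p_r)$, and let $I=(p_1,\dots,p_r)$. A basepoint free $U$ with $r=4$ parametrizes a tensor product surface in $\mathbb P^3$.

### Previous results

- Schenck, Seceleanu and Validashti [SSV] proved that exactly six bigraded Betti tables occur for basepoint free $U$ with $r=4$ and $(a,b)=(2,1)$.
- For $r=3$, Cox, Dickenstein and Schenck [CDS] found two tables in bidegree $(2,1)$. Botbol, Dickenstein and Schenck [BDS] obtained partial results in bidegree $(1,n)$.
- For $r=4$ in higher bidegrees, Duarte–Schenck [DS] and Weaver [W1, W2] assume a syzygy of special form. They construct enough further syzygies to find the implicit equation, but not the resolution.
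- For *general* $U$, even the Hilbert function has been conjectural. Fröberg and Lundqvist [FL, F] predict that the Hilbert series of $R/I$ is the positive truncation of $(1-x^ay^b)^r/\big((1-x)^2(1-y)^2\big)$. For equal bidegrees, [F] verifies this for $(1,1)$, $(1,2)$ and $(2,2)$. For $r=3$, [BDS, §2] proves it outside two infinite strips of degrees and conjectures the rest.

I know of no classification for $r=4$ beyond bidegree $(2,1)$.

### New results

Let $Z=\ker(R^r\to R(a,b))$ and $A=(R/I)(a,b)$. Thus $Z_{i,j}$ consists of the syzygies with coefficients in $R_{i,j}$. For $i,j\ge-1$,
$$\dim Z_{i,j}-\dim A_{i,j}=\chi(i,j):=r(i+1)(j+1)-(i+a+1)(j+b+1).$$
For $\ell=0,1,2$, put $B_\ell(i,j)=\dim\operatorname{Tor}^R_\ell(Z,\Bbbk)_{i,j}$. This is the multiplicity of $R(-a-i,-b-j)$ among the $(\ell+1)$-st syzygies of $I$. Write $z_+=\max(z,0)$.

For $i,j\ge0$ define
$$h(i,j)=\begin{cases}\chi(i,j)+(2a-1-i)_+(2b-1-j)_+&\text{if }r=3,\ i\ge a,\ j\ge b,\\ \chi(i,j)_+&\text{otherwise,}\end{cases}$$
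and set $h=0$ elsewhere. Let $\Delta(i,j)$ be the coefficient of $x^iy^j$ in $(1-x)^2(1-y)^2\sum h(i,j)x^iy^j$.

**Theorem A.** *Let $a,b\ge1$ and $3\le r\le(a+1)(b+1)$, and let $U$ be general.*

1. *$\dim Z_{i,j}=h(i,j)$ for all $i,j$. Hence the Fröberg–Lundqvist conjecture holds for forms of equal bidegree, as does the conjecture of [BDS, §2].*
2. *The Betti numbers are*
$$(B_0,B_1,B_2)(i,j)=\begin{cases}(\Delta_+,\ (-\Delta)_+,\ 0)&\text{if }h(i-1,j-1)=0,\\ (0,\ (-\Delta)_+,\ \Delta_+)&\text{if }h(i-1,j-1)>0,\end{cases}$$
*where $\Delta=\Delta(i,j)$. In particular, no bidegree occurs in two different steps of the resolution.*

The case $(a,b,r)=(2,1,4)$ is Type 1 of [SSV]. For the general bicubic surface, the three syzygy modules have the following degrees $(i,j)$, with exponents denoting multiplicities:
$$(1,5)^3,(2,3)^6,(3,2)^6,(5,1)^3;\qquad(2,5)^6,(3,3)^9,(5,2)^6;\qquad(3,5)^3,(5,3)^3.$$

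The second result assumes no genericity.

**Theorem B.** *Basepoint free four-dimensional subspaces of $R_{3,1}$ have exactly 21 bigraded Betti tables, listed in §5, and exactly 20 Hilbert functions. So, unlike in bidegree $(2,1)$, the Hilbert function does not determine the Betti table.*

To prove Theorem A we degenerate to a Toeplitz matrix and find determinants with a unique term of least valuation. This last idea is in the spirit of acyclic matchings [AFKL] and tropical independence [JP].

### Conventions

Both $s,t$ and $u,v$ are regular sequences on $Z$. Put $\bar Z=Z/(s,t)Z$ and $M=Z/(u,v)Z$. Their Hilbert functions are the second differences of that of $Z$, in $i$ and in $j$ respectively. Each of the following Koszul complexes computes $\operatorname{Tor}^R(Z,\Bbbk)_{i,j}$:
$$\bar Z_{i,j-2}\to\bar Z_{i,j-1}^{\,2}\to\bar Z_{i,j},\qquad M_{i-2,j}\to M_{i-1,j}^2\to M_{i,j}.\tag{1}$$

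The Betti table is constant on a dense open subset of $R_{a,b}^r$. We may therefore prove Theorem A one bidegree at a time, and verify open conditions over extension fields.

For $i,j\ge0$, the sign of $\chi$ is that of $r-(1+\frac a{i+1})(1+\frac b{j+1})$, which increases with $i$ and $j$.

## 2. A Toeplitz model and the Hilbert function

Fix $n\ge1$ and integers $0\le a_1\le\dots\le a_n\le a_1+1$. Put $L=b+2$. Work over $\mathbb K=\Bbbk((\tau))$ with $\operatorname{val}\tau=1/2$, and write monomials with $s=u=1$.

Let $g_l\in R_{a+a_l,b}$ be the form whose coefficient at $t^cv^d$ is $\tau^{((nc-l)L+d)^2}$. Define
$$\varphi:\ \bigoplus_{l=1}^nR(-a_l,0)\longrightarrow\big(R/(u^b,v^b)\big)(a,b),\qquad\mathbf e_l\mapsto g_l .$$

Let $i\ge a_n-1$ and $0\le j\le b-1$, and put
$$q=j+1,\qquad m=b-q,\qquad N=nq,\qquad k=N-m.$$
Assign integer *positions* to the monomial bases in degree $(i,j)$:

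- The source $t^cv^d\mathbf e_l$, where $0\le c\le i-a_l$ and $0\le d\le j$, has position $(nc+l)L+d$.
- The target $t^cv^d$, where $0\le c\le i+a$ and $j<d<b$, has position $ncL+d$.

List the source positions as $X_0<\dots<X_{P-1}$ and the target positions as $Y_0<\dots<Y_{Q-1}$. Call a source–target pair *allowed* if the source monomial in $s,t$ divides the target monomial in $s,t$. The matrix $C$ of $\varphi_{i,j}$ has entry $C(Y,X)=\tau^{(Y-X)^2}$ at allowed pairs, and $0$ elsewhere. The *lag* of $(X_\nu,Y_\mu)$ is $\nu-\mu$.

**Lemma 1.**

1. *If $k\ge0$, every pair with lag in $[P-Q-k,\,k]$ is allowed.*
2. *A minor of $C$ whose diagonal pairs are allowed has the valuation of its diagonal product. In particular, it is nonzero.*
3. *$\varphi_{i,j}$ has maximal rank.*

*Proof.* We may assume $m>0$.

(1) Put $\nu^*=P-1-\nu$ and $\mu^*=Q-1-\mu$. The source $X_\nu$ has $t$-exponent $\lfloor\nu/N\rfloor$ and $s$-exponent $\lfloor\nu^*/N\rfloor$. So the pair is allowed exactly when
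$$m\lfloor\nu/N\rfloor\le\mu\quad\text{and}\quad m\lfloor\nu^*/N\rfloor\le\mu^*.$$
Now $m\lfloor\nu/N\rfloor\le(\nu-k)_+$, and likewise for $\nu^*$. The hypothesis says that $\nu-k\le\mu$ and $\nu^*-k\le\mu^*$.

(2) The increasing matching uniquely minimizes $\sum(Y-X)^2$.

(3) If $k\le0$, match $\nu$ with $m\lfloor\nu/N\rfloor+(\nu\bmod N)$ and use (2). If $k>0$ and $P-Q\le k$, use the pairs of lag $0$.

Suppose $P-Q>k>0$. Raising $i$ by one raises $P-Q$ by $k$, and $P-Q\le k$ at $i=a_n-1$. Hence $0<P-Q\le k$ for some smaller $i$. There $\varphi$ is surjective, and surjectivity persists as $i$ grows. ∎

### The degeneration

First apply Lemma 1(3) with $n=r$, all $a_l=0$, $j=0$, and $3$ in place of $b$. This gives $p',p''\in S_a^r$ such that $(p',p''):S_i^r\to S_{i+a}^2$ has maximal rank for every $i$.

Since $r\ge3$, the map $\mathcal O^r\to\mathcal O(a)^2$ on $\mathbb P^1$ is surjective. No twist of its kernel $K$ has both $H^0$ and $H^1$. Hence
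$$K=\bigoplus_{l=1}^n\mathcal O(-a_l),\qquad n=r-2,\qquad\sum a_l=2a,\qquad 0\le a_1\le\dots\le a_n\le a_1+1.$$
From now on $\varphi$ denotes the model for these $a_l$ and the original $b$. A direct count gives $P-Q=\chi(i,j)$.

Let $\kappa_1,\dots,\kappa_n\in S^r$ be a basis of the syzygies of $(p',p'')$, with $\deg\kappa_l=a_l$. Since $\operatorname{Ext}^1(\mathcal O(a)^2,\mathcal O(a))=0$, there is $p'''\in R_{a,b}^r$ with $\kappa_l\cdot p'''=g_l$ for all $l$. Over $\mathbb K[[\varepsilon]]$, consider
$$p^\varepsilon=u^bp'+v^bp''+\varepsilon p'''.$$

**Lemma 2.** *Let $i\ge0$ and $0\le j<b$. The syzygies of $p^\varepsilon$ of degree $(i,j)$ form a free $\mathbb K[[\varepsilon]]$-module of rank $\chi(i,j)_+$. Its reduction modulo $\varepsilon$ is $\ker\varphi_{i,j}$, embedded by $\mathbf e_l\mapsto\kappa_l$.*

*Proof.* The module is saturated, so its rank equals the dimension of its reduction. Let $\sigma^0+\varepsilon\sigma^1+\cdots$ be a syzygy. As $j<b$, the equation of order zero gives $\sigma^0\cdot p'=\sigma^0\cdot p''=0$. Thus $\sigma^0=\sum w_l\kappa_l$. The equation of order one gives $\sum w_lg_l\in(u^b,v^b)$.

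So the reduction lies in $\ker\varphi_{i,j}$. This kernel has dimension $\chi(i,j)_+$ if $i\ge a_n-1$, and is zero otherwise. The rank is at least $\chi(i,j)_+$, so equality holds. ∎

**Proof of Theorem A(1).** Lemma 2 and semicontinuity settle $j<b$. Symmetry settles $i<a$.

If $r\ge4$, then $\chi(a-1,b-1)=(r-4)ab\ge0$. Hence $A_{i,j}=0$ whenever $i\ge a-1$ and $j\ge b-1$.

If $r=3$, the bundle $E=\ker(\mathcal O^3\to\mathcal O(a,b))$ has the Koszul resolution
$$0\to\mathcal O(-2a,-2b)\to\mathcal O(-a,-b)^3\to E\to0.$$
Therefore, compatibly with multiplication,
$$A_{i,j}=H^1(E(i,j))\cong R_{2a-2-i,\,2b-2-j}^{\,*}\qquad(i\ge a-1,\ j\ge b-1).\tag2$$
This gives the formula for $h$.

The coefficient of $x^{i+a}y^{j+b}$ in $(1-x^ay^b)^r/((1-x)^2(1-y)^2)$ is $-\chi(i,j)$ if $i<a$ or $j<b$. For $r=3$, its positive part in the remaining quadrant is $(2a-1-i)_+(2b-1-j)_+$. So the Hilbert function is the conjectured one. ∎

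## 3. Multiplying syzygies

Multiplication by $u$ and $v$ gives maps
$$\psi_1:\bar Z_{i,j-1}^{\,2}\to\bar Z_{i,j},\qquad\psi_2:\bar Z_{i,j-1}\to\bar Z_{i,j}^{\,2}.$$

**Proposition 3.** *Let $U$ be general, $i\ge0$ and $0\le j\le b-1$. Suppose $\chi(i-1,j-1)\le0<\chi(i-1,j)$. Then $\psi_1$ has maximal rank. If $j\le b-2$, so does $\psi_2$.*

### 3.1. Reductions

Put
$$\alpha=\chi(i-1,j),\qquad\beta=\chi(i,j-1),\qquad\gamma=k-\alpha,\qquad k'=k-n-1.$$
Here $k'$ is the value of $k$ in degree $j-1$. We have $\chi(i,j)=\alpha+k$ and $\beta-k'=\chi(i-1,j-1)\le0$.

By Theorem A(1), $\dim\bar Z_{i,j-1}=\beta_+$ and $\dim\bar Z_{i,j}=\gamma_+$. So assume $\beta,\gamma>0$. Then $q\ge2$. Also $i-1\ge a_1\ge a_n-1$, because $\ker\varphi_{i-1,j}\ne0$.

If $\chi(i,j-2)\ge0$, then $M_{i,j}=0$, so $\psi_1$ is surjective. If $j\le b-2$ and $\chi(i-2,j+1)\le0$, then $M_{i-2,j+1}=0$, so $\psi_2$ is injective by (1). We may therefore assume, respectively,
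$$\eta:=-\chi(i,j-2)=\alpha+k-2\beta\ge1\quad\text{for }\psi_1,\tag3$$
$$\chi(i-2,j+1)=2k'-\beta-2\gamma>0\quad\text{for }\psi_2.\tag4$$

Let $Z^0=\ker\varphi$. The sequence $s,t$ is regular on $Z^0$. By Lemma 2, $\bar Z^0$ has the same dimensions as $\bar Z$ in the two degrees considered. By semicontinuity, it suffices to prove the rank statements for $Z^0$.

### 3.2. Syzygies and functionals

Extend the positions in degree $(i,j)$ to bi-infinite increasing sequences $\mathcal X=(X_\nu)$ and $\mathcal Y=(Y_\mu)$ by letting $c$ range over $\mathbb Z$. If $m=0$, then $\mathcal Y$ is empty.

Do the same in degree $(i,j-1)$, but add $1/2$ to all positions. This gives $\mathcal X'=(X'_\nu)$ and $\mathcal Y'=(Y'_\mu)$. In that degree there are $P'$ actual sources and $Q'$ actual targets, with $P'-Q'=\beta$.

Call a maximal run of points at unit spacing a *block*. Then:

- $\mathcal X$ consists of blocks of size $q$, and $\mathcal X'$ is the set of midpoints of its unit steps.
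- $\mathcal Y'$ consists of blocks of size $m+1$, and $\mathcal Y$ is the set of midpoints of its unit steps.

Regard vectors as functions of position. For $\sigma$ of degree $(i,j-1)$ and $\theta=\pm\frac12$, put $\sigma^\theta(X)=\sigma(X-\theta)$. Thus $u\sigma=\sigma^{-1/2}$ and $v\sigma=\sigma^{1/2}$.

**Syzygies.** For $0\le e<\beta$, Cramer's rule gives $\sigma_e\in Z^0_{i,j-1}$ supported on $X'_e,\dots,X'_{e+Q'}$. The minors involved have diagonal lags $e$ and $e+1$, which are allowed since $\beta\le k'$. Comparing consecutive minors by Lemma 1(2), we find on this support
$$\operatorname{val}\sigma_e(x)=\Phi_e(x)-x^2/2 .$$
Here $\Phi_e:\mathbb R\to\mathbb R$ is convex, with slope $Y'_\mu$ on $[X'_{e+\mu},X'_{e+\mu+1}]$ for all $\mu\in\mathbb Z$.

**Functionals.** Let $\alpha\le f<k$, and suppose first that $m\ge1$. Cramer's rule gives a row vector $\lambda_f$ on the actual targets with $(\lambda_fC)(X_\nu)=0$ for $f<\nu<f+Q$. The diagonal lags are $f$ and $f+1$, which are allowed since $P-Q-k=\alpha$. Hence
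$$\operatorname{val}\lambda_f(Y)=\Lambda_f(Y)-Y^2/2,$$
where $\Lambda_f$ is convex, with slope $X_{f+\mu}$ on $[Y_{\mu-1},Y_\mu]$ for all $\mu\in\mathbb Z$. For $\sigma\in Z^0_{i,j}$ define
$$\ell_f(\sigma)=\sum_{\nu\le f}(\lambda_fC)(X_\nu)\,\sigma(X_\nu)=-\sum_{\nu\ge f+Q}(\lambda_fC)(X_\nu)\,\sigma(X_\nu).\tag5$$
If $m=0$, put instead $\ell_f(\sigma)=\tau^{X_f^2}\sigma(X_f)$ and $\Lambda_f(y)=X_fy$.

Elements of $tZ^0_{i-1,j}$ are supported on $\nu\ge N>f$. Elements of $sZ^0_{i-1,j}$ are supported on $\nu<P-N\le f+Q$. So each $\ell_f$ descends to $\bar Z^0_{i,j}$. It remains to find large nonzero minors with entries $\ell_f(\sigma_e^\theta)$.

### 3.3. Crossings

Call $(x,y)=(X_\nu,Y'_\mu)$ a *crossing of type $(e,f)$*, where
$$e=\nu-\lfloor\nu/q\rfloor-\mu-1,\qquad f=\nu-\mu+\lfloor\mu/(m+1)\rfloor.\tag6$$
These equations say that $\Phi_e$ has slope $y$ at $x$, and that $\Lambda_f$ has slope $x$ at $y$.

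Fix $e$, and advance $x$ to the next point $x^+$ of $\mathcal X$. The crossing becomes $(x^+,y^+)$, and there are three kinds of step:

- **(a)** $x^+=x+1$ and $y^+=y+1$. Here $f$ is unchanged.
- **(b)** $x$ ends its block and $y^+=y$. Here $f$ increases by $1$.
- **(c)** $x^+=x+1$, while $y$ ends its block and $y^+$ begins the next. Here $f$ increases by $1$.

Similarly, for fixed $f$, each increase of $\mu$ by one lowers $e$ by $0$ or $1$.

So crossings of every type exist, and those of one type are joined by steps (a). Define
$$w_\theta(e,f)=\Phi_e(x)+\Lambda_f(y)-xy+\theta(x-y)-\tfrac18 .$$
A step (a) raises $\Phi_e$ by $y+\frac12$ and $\Lambda_f$ by $x+\frac12$. Hence $w_\theta(e,f)$ does not depend on the choice of crossing.

Call a crossing *interior* if $0\le\mu<Q'$. Put
$$\pi(z)=z-\lfloor z/q\rfloor,\qquad e^*=\beta-1-e,\qquad f^*=\alpha+k-1-f.$$
For fixed $f$, (6) gives $e=\pi(f)-1$ at $\mu=0$, and $e=\beta-\pi(f^*)$ at $\mu=Q'-1$. So type $(e,f)$ has an interior crossing exactly when
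$$\pi(f)>e\quad\text{and}\quad\pi(f^*)>e^*.\tag7$$

**Lemma 4.** *We have $\operatorname{val}\ell_f(\sigma_e^\theta)\ge w_\theta(e,f)$. Equality holds if some interior crossing $(x,y)$ of type $(e,f)$ satisfies $x-\theta\in\mathcal X'$ or $y+\theta\in\mathcal Y$.*

*Proof.* For fixed $f$, the values $\mu=-1$ and $\mu=Q'$ give $x=X_f$ and $x=X_{f+Q}$. If no crossing of type $(e,f)$ has $-1\le\mu\le Q'$, then $X'_{e-1}>X_f$ or $X'_{e+Q'+1}<X_{f+Q}$. The support of $\sigma_e^\theta$ then lies strictly above $X_f$ or strictly below $X_{f+Q}$, so $\ell_f(\sigma^\theta_e)=0$.

Otherwise choose such a crossing, so that $X_f\le x\le X_{f+Q}$. If $m=0$, both assertions follow by evaluating $\sigma_e$ at $x-\theta$.

Let $m\ge1$. If $x<X_{f+Q}$, then (5) and $C\sigma_e^\theta=0$ give
$$\ell_f(\sigma_e^\theta)=\Big(\sum_{X\le x,\ Y>y}-\sum_{X>x,\ Y<y}\Big)\lambda_f(Y)\,C(Y,X)\,\sigma_e(X-\theta).\tag8$$
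If $x=X_{f+Q}$, the same formula holds with the conditions on $X$ replaced by $X<x$ and $X\ge x$.

A nonzero term has valuation $\Phi_e(X-\theta)+\Lambda_f(Y)-XY+\theta X-\frac18$. Using the tangent lines at $x$ and $y$, this is at least
$$w_\theta(e,f)+(x-X)(Y-y-\theta).$$
The product is nonnegative in both sums, which proves the inequality.

Let $x_-<x<x_+$ be the neighbours of $x$ in $\mathcal X'$, and let $y_-<y<y_+$ be those of $y$ in $\mathcal Y$. A nonzero term has valuation exactly $w_\theta(e,f)$ if and only if
$$X-\theta\in\{x_-,x_+\},\qquad Y\in\{y_-,y_+\},\qquad\text{and either }X=x\text{ or }Y=y+\theta.$$

Now assume the crossing satisfies the condition for equality. Take $\theta=\frac12$; the other sign is symmetric. The choice $X=x_++\frac12$ never qualifies.

- If $x_-=x-\frac12$, the only candidate is $(x,y_+)$, or $(x,y_-)$ when $x=X_{f+Q}$. This is an actual pair of lag $f$ or $f+1$, so it is allowed.
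- Otherwise $y_+=y+\frac12$, and the only candidate is $(x_-+\frac12,\,y+\frac12)$. Its matrix entry equals that of $(x_-,y)$ in degree $(i,j-1)$. That pair has lag $e$, so it is allowed.

Since the crossing is interior, $\sigma_e(x_-)\ne0$. Thus exactly one term has the least valuation. ∎

Put $\partial_\theta(e,f)=w_\theta(e,f+1)-w_\theta(e,f)$.

**Lemma 5.**

1. *For fixed $e$, consider the step from $f$ to $f+1$. If it has kind (b), then $\partial_{1/2}(e,f)>\partial_{-1/2}(e,f)$. If it has kind (c), the opposite strict inequality holds.*
2. *$\partial_\theta(e,f)>\partial_{\theta'}(e+1,f)$ for all $\theta,\theta'$.*

*Proof.* Let the step go from $(x,y)$ to $(x^+,y^+)$. The function $G=\Lambda_{f+1}-\Lambda_f$ is strictly increasing. On $[y-\frac12,\,y^++\frac12]$, the functions $\Lambda_f$ and $\Lambda_{f+1}$ have slopes $x$ and $x^+$.

The increment $\Phi_e(x^+)-\Phi_e(x)$ equals $y(x^+-x)$ in case (b), and $(y+y^+)/2$ in case (c). Substitution gives, in both cases,
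$$\partial_{1/2}(e,f)=G(y+\tfrac12),\qquad\partial_{-1/2}(e,f)=G(y^+-\tfrac12).$$
This proves (1), since $y^+>y+1$ in case (c).

For (2), let $(\tilde x,\tilde y)\to(\tilde x^+,\tilde y^+)$ be the corresponding step for $e+1$. Monotonicity in $\mu$ gives $\tilde y<y$ and $\tilde y^+<y^+$. Also $\tilde y^+\le y$, since $\tilde y^+$ is $\tilde y$ or its successor. Three of the four inequalities follow.

The remaining one, $\tilde y+\frac12<y^+-\frac12$, can fail only if $\tilde y+1=y=y^+$. Then both steps have kind (b), so $\tilde x$ and $x$ both end blocks. But by (6), $x$ is the successor of $\tilde x$. This contradicts $q\ge2$. ∎

**Lemma 6.** *Let $J$ be an interval of integers and let $c_0\in\mathbb Z$. Call $(e,f)$ good if $0\le e<\beta$, $\alpha\le f<k$, and (7) holds.*

1. *If $(\lfloor(f-c_0)/2\rfloor,\,f)$ is good for all $f\in J$, then $\operatorname{rank}\psi_1\ge|J|$.*
2. *If $m\ge1$ and $(e,\,\alpha+\lfloor(e-c_0)/2\rfloor)$ is good for all $e\in J$, then $\operatorname{rank}\psi_2\ge|J|$.*

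*Proof.* (1) Form a square matrix $\big(\ell_f(\sigma_e^\theta)\big)$ with columns $f\in J$ and rows $(e,\theta)$ chosen as follows. If $e$ occurs twice as $\lfloor(f-c_0)/2\rfloor$, take both signs $\theta$. If it occurs once, choose $\theta$ so that $x-\theta\in\mathcal X'$ at an interior crossing. This is possible because $q\ge2$.

Consider a matching of rows to columns that minimizes $\sum w_\theta(e,f)$. By Lemma 5(2), undoing an inversion between distinct values of $e$ strictly lowers the sum. So column $f$ receives a row with $e=\lfloor(f-c_0)/2\rfloor$.

Suppose $e$ receives the columns $f$ and $f+1$. By Lemma 5(1), their signs must be $(\frac12,-\frac12)$ if the step has kind (b), and $(-\frac12,\frac12)$ if it has kind (c). Thus the minimizing matching is unique.

Both ends of that step are interior, since they lie between interior crossings. With the stated signs, both satisfy $x-\theta\in\mathcal X'$. By Lemma 4, every matched entry has valuation exactly $w_\theta(e,f)$. The determinant therefore has a unique term of least valuation, and is nonzero.

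(2) Equations (6) and the definition of $w$ are invariant under the exchange
$$(\mathcal X,\mathcal X',\Phi,q,\nu)\leftrightarrow(\mathcal Y',\mathcal Y,\Lambda,m+1,\mu),\qquad(e,f,\theta)\mapsto(-f-1,\,-e-1,\,-\theta).$$
Since $m+1\ge2$, Lemma 5 and the argument above apply to the matrix with rows $(f,\theta)$ and columns $e$. The matched entries now satisfy $y+\theta\in\mathcal Y$, so Lemma 4 again applies. ∎

### 3.4. End of the proof of Proposition 3

**The map $\psi_1$.** Take $c_0=\alpha$ if $2\beta<k$, and $c_0=1$ otherwise. Let $J=[\alpha,k)\cap[c_0,c_0+2\beta)$, so that $|J|=\min(2\beta,\gamma)$. For $f\in J$ and $e=\lfloor(f-c_0)/2\rfloor$,
$$f\ge2e+1,\qquad f^*\ge2e^*+\eta-c_0.$$
Since $\pi(z)\ge z/2$, condition (7) follows if $\eta>c_0$.

By (3), the only other case is $\eta=c_0=1$. Then $q\ge3$, because $q=2$ would give $\eta=(i+a+1)b\ge2$. Now $f^*\ge\max(1,2e^*)$, so $\pi(f^*)\ge2f^*/3>e^*$. Lemma 6(1) applies in every case.

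**The map $\psi_2$.** Take $c_0=(\lfloor\beta/2\rfloor-\gamma)_+$ and $J=[0,\beta)\cap[c_0,c_0+2\gamma)$, so that $|J|=\min(\beta,2\gamma)$. For $e\in J$, put $g=\lfloor(e-c_0)/2\rfloor$ and $g^*=\gamma-1-g$. Then $f=\alpha+g$ and $f^*=\alpha+g^*$.

We have $c_0\le e-g\le\beta/2$. Consequently $e^*-g^*\le\beta-\gamma-c_0\le(\beta+1)/2$. Since $f<k\le nq$, inequality (4) gives
$$\pi(f)\ge f-n+1=g+2+k'-\gamma>g+2+\beta/2>e.$$
In the same way, $\pi(f^*)>e^*$. Lemma 6(2) applies. ∎

## 4. Proof of Theorem A(2)

Fix $i,j\ge0$ and write $B_\ell=B_\ell(i,j)$. Since $B_0-B_1+B_2=\Delta(i,j)$, we must show:

- If $h(i-1,j-1)=0$, then $B_2=0$ and $B_0B_1=0$.
- If $h(i-1,j-1)>0$, then $B_0=0$ and $B_1B_2=0$.

Two facts hold for every $U$.

**(F1) If $Z_{i-1,j-1}=0$, then $B_2=0$.** Indeed, $B_2$ is the dimension of the socle of $A$ in degree $(i-2,j-2)$. Let $w$ represent a socle element, and write $sw=\sigma\cdot p$ and $uw=\sigma'\cdot p$. Then $u\sigma-s\sigma'\in Z_{i-1,j-1}=0$. So $s$ divides $\sigma$, and $w\in I$.

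**(F2) If $A_{i-1,j-1}=0$, then $B_0=0$.** Indeed, the second term of the Koszul complex of $A$ in degree $(i,j)$ is then
$$A_{i-2,j}\oplus A_{i,j-2}=T_1A_{i-2,j-1}\oplus S_1A_{i-1,j-2},$$
and this consists of boundaries.

**Case 1: $j<b$, or symmetrically $i<a$.**

Suppose $h(i-1,j-1)=0$. Then $B_2=0$ by (F1). If $h(i-1,j)=0$, then $B_1=0$ by (1). Otherwise Proposition 3 shows that $\bar Z_{i,j-1}^{\,2}\to\bar Z_{i,j}$ has maximal rank, so $B_0B_1=0$.

Suppose $h(i-1,j-1)>0$. Then $B_0=0$ by (F2). If $\chi(i-1,j-2)\ge0$, then $M_{i-1,j}=0$, so $B_1=0$. Otherwise apply Proposition 3 at $(i,j-1)$. The map $\bar Z_{i,j-2}\to\bar Z_{i,j-1}^{\,2}$ has maximal rank, so $B_1B_2=0$.

**Case 2: $i\ge a$, $j\ge b$ and $r\ge4$.**

Here $B_0=0$ by (F2). In view of (F1), it remains to exclude $B_1B_2\ne0$. Suppose that this product is nonzero.

By (1), both $M_{i-1,j}$ and $\bar Z_{i,j-1}$ are nonzero. Their dimensions are those of $A_{i-1,j-2}$ and $A_{i-2,j-1}$. Since $A_{a-1,b-1}=0$, this forces $(i,j)=(a,b)$.

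By (F1) and (1), the numbers $h(a-1,b-1)$, $h(a,b-2)$ and $h(a-2,b)$ are positive. So $r\ge5$ and $a,b\ge2$. Now
$$\chi(a-1,b-2)=a\big((r-4)(b-1)-2\big)<0$$
forces $r=5$ and $b=2$. Symmetrically, $a=2$. But then $h(a,b-2)=\chi(2,0)=0$, a contradiction.

**Case 3: $i\ge a$, $j\ge b$ and $r=3$.**

If $i>a$ and $j>b$, then by (2) the Koszul complex of $A$ in this degree is a strand of the Koszul complex of the graded dual of $R$. That complex has only top homology, so $B_0=B_1=0$. Together with (F1), this suffices.

Otherwise we may assume $j=b$. Since $h(i-1,b-1)=b(i-2a)_+$, we have $\bar Z_{i,b-1}=0$, and hence $B_1=0$, unless $i=2a$. Moreover, (F1) gives $B_2=0$ for $i\le2a$, and (F2) gives $B_0=0$ for $i\ge2a$. This completes the proof. ∎

## 5. The classification in bidegree (3,1)

Now let $U\subset R_{3,1}$ be any basepoint free subspace of dimension four. Put $M^j=\bigoplus_iM_{i,j}$, a graded $S$-module. By (1), the Betti numbers of $Z$ are those of the modules $M^j$.

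Each $Z_{i,*}$ is a free $T$-module. Let $\mathbf d^i$ be its list of generator degrees, so that $\dim M_{i,j}$ is the multiplicity of $j$ in $\mathbf d^i$.

We show that $M^0=S(-a_1)\oplus S(-a_2)$ with $a_1+a_2=6$, that $M^j=0$ for $j>3$, and that the remaining data form one row of the table below.

In column $M^j$, semicolons separate the steps of its minimal resolution, and exponents are multiplicities. An entry $i$ in the first, second or third list contributes $R(-3-i,-1-j)$ to the first, second or third syzygies of $I$. In the examples, $s=1$ and $\rho\ne0,1$.

| No. | $a_1$ | $\mathbf d^0$ | $\mathbf d^1$ | $M^1$ | $M^2$ | $M^3$ | Basis of an example |
|---|---|---|---|---|---|---|---|
| 1 | 3 | ∅ | 122 | 1,2⁴; 3⁴ | 1²; 2⁴; 3² | – | general |
| 2 | 3 | ∅ | 113 | 1²,2²; 3³ | – | 1; 2²; 3 | v, u+tv, t³u, t²u+ρt³v |
| 3 | 3 | ∅ | 112 | 1²,2²; 3³ | 1; 2²; 3 | – | (1+t+t³)u, t²u, v+t³u, u+t³v |
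| 4 | 3 | ∅ | 111 | 1³; 3² | – | – | u, t³u, (1+t)v, (1+t²+t³)v |
| 5 | 3 | 3 | 122 | 1,2⁴; 3⁴ | 1²; 2⁴; 3² | 0; 1²; 2 | v, u+tv, tu+t³v, t³u |
| 6 | 3 | 2 | 122 | 1,2⁴; 3⁴ | 0; 2³; 3² | – | v, u+t³v, t³u, tu+(t+t²)v |
| 7 | 3 | 2 | 112 | 1²,2²; 3³ | 0; 1,2; 3 | – | v, u+t³v, t³u, (1+t)u |
| 8 | 3 | 1 | 113 | 0,2³; 3³ | – | 1; 2²; 3 | u, v, t³u+tv, t³v+t²u |
| 9 | 3 | 1 | 112 | 0,2³; 3³ | 1; 2²; 3 | – | u, v, t³u+tv, t³v+t²v |
| 10 | 3 | 1 | 111 | 0,1,2; 3² | – | – | u, v, t³u+tv, t³v |
| 11 | 3 | 11 | 1111 | 0²; 3 | – | – | u, v, t³u, t³v |
| 12 | 2 | ∅ | 122 | 1,2²; 4² | 1²; 2³; 4 | – | general with $a_1=2$ |
| 13 | 2 | ∅ | 113 | 1²,3; 4² | 2; 3²; 4 | 1; 2²; 3 | v, u+tv, t³u, t²u+t³v |
| 14 | 2 | ∅ | 112 | 1²,3; 4² | 1; 2,3; 4 | – | (1+t)u, t²u, v+t³u, u+t³v |
| 15 | 2 | 3 | 122 | 1,2²; 4² | 1²; 2³; 4 | 0; 1²; 2 | v, u+t³v, t³u+tv, tu |
| 16 | 2 | 2 | 122 | 1,2²; 4² | 0; 2²; 4 | – | v, u+t³v, t³u, tu+t²v |
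| 17 | 2 | 2 | 112 | 1²,3; 4² | 0; 1,3; 4 | – | v, u+t³v, t³u, tu |
| 18 | 1 | ∅ | 023 | 2²,3; 5² | 1; 3²; 5 | 1; 2²; 3 | u+t²v, tu+t³v, t³u, v |
| 19 | 1 | ∅ | 023 | 2²,3; 5² | 1,2; 2,3²; 5 | 1; 2²; 3 | u+tv, tu+t²v, t³u, (1+t³)v |
| 20 | 1 | ∅ | 022 | 2²,3; 5² | 1²; 2²,3; 5 | – | tu, t²u, v+t³u, u+t³v |
| 21 | 1 | 2 | 022 | 2²,3; 5² | 0; 2,3; 5 | – | v, u+t³v, t³u, t²u |

### Step 1. An inverse system

Write $p=up'+vp''$. Basepoint freeness gives an exact sequence on the first $\mathbb P^1$:
$$0\to K\to\mathcal O^4\xrightarrow{(p',p'')}\mathcal O(3)^2\to0.$$
Here $K=\mathcal O(-a_1)\oplus\mathcal O(-a_2)$, with $1\le a_1\le a_2$ and $a_1+a_2=6$.

Put $D_d=H^1(\mathcal O(-d-2))=S_d^*$. Write the extension class as $(\xi'',-\xi')$, with $\xi',\xi''\in D_{a_1+1}\oplus D_{a_2+1}$. An extension of this shape has trivial middle term exactly when that term, twisted by $-1$, has no $H^1$. Equivalently,
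$$S_2\xi'+S_2\xi''=D_{a_1-1}\oplus D_{a_2-1}.\tag9$$

The syzygy bundle on $\mathbb P^1\times\mathbb P^1$ is an extension of $\mathcal O(3,-1)$ by the pullback of $K$, with class $\xi=u\xi'+v\xi''$. Taking sections gives
$$0\to R(-a_1,0)\oplus R(-a_2,0)\to Z\to\operatorname{Ann}_R(\xi)(3,-1)\to0.$$
All three modules are $T$-free. We obtain the following.

- $M^0=S(-a_1)\oplus S(-a_2)$.
- $M^1=\mathfrak a(3)$, where $\mathfrak a=\operatorname{Ann}_S(\xi',\xi'')$.
- $\mathbf d^i$ has no entry greater than $1$ when $i\ge a_2-1$.

An element $uw'+vw''$, with $w',w''\in S$, kills $\xi$ exactly when $w'\xi'=w''\xi''=0$ and $w'\xi''=-w''\xi'$. Sending it to $w'\xi''$ gives an $S$-linear embedding of $M^2$, with
$$M_{i,2}\hookrightarrow D_{a_1-2-i}\oplus D_{a_2-2-i}.\tag{10}$$

Suppose $a_1<3$, and let $\zeta',\zeta''\in D_{a_2+1}$ be the second components of $\xi',\xi''$. By (9), their common annihilator vanishes in degree $a_2-1\ge a_1+1$. So this annihilator equals $\mathfrak a$.

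Also by (9), the pair $\zeta',\zeta''$ has exactly $a_1$ independent quadratic relations. It therefore has at most $a_1-1$ independent linear relations. Hence
$$\mathfrak a_3=0,\ \dim\mathfrak a_4\le2\quad(a_1=2);\qquad\mathfrak a_4=0,\ \dim\mathfrak a_5=2\quad(a_1=1).\tag{11}$$
For every $a_1$, the algebra $S/\mathfrak a$ is level with socle degree $a_2+1$.

### Step 2. The Hilbert functions

On the second $\mathbb P^1$, we have
$$\mathcal E_i:=\ker\big(U\otimes S_i\otimes\mathcal O\to S_{i+3}\otimes\mathcal O(1)\big)=\bigoplus_{d\in\mathbf d^i}\mathcal O(-d).$$
For $i=0$, the map is a $4\times4$ matrix $\Theta$ of linear forms in $u,v$.

At each point $(u:v)$, the space $U$ specializes to a system containing two coprime cubics. The quotient by these cubics is Gorenstein, with Hilbert function $1,2,3,2,1$. So the map is surjective for $i\ge2$. In that range, $\mathbf d^i$ has $3i$ entries with sum $i+4$.

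The entries of $\mathbf d^0$ are positive, and their sum is at most $\operatorname{rank}\Theta$. If that rank is $2$, then $\mathbf d^0=11$. The two linear syzygies give $U=\langle c_1,c_2\rangle\otimes T_1$ with coprime cubics $c_1,c_2$. This is row 11.

Assume now that $\operatorname{rank}\Theta\ge3$. Let $\delta$ be the degree of the gcd of its $3\times3$ minors. The Gorenstein pairing between degrees $1$ and $3$ identifies the cokernel for $i=1$, locally, with $\mathcal O$ modulo these minors. Thus $\mathbf d^1$ has three entries with sum $5-\delta$.

The zeros in each list are counted by $M^0$, and the ones are constrained by (11). This leaves:

- For $a_1=3$: $\mathbf d^1\in\{122,113,112,111\}$.
- For $a_1=2$: $\mathbf d^1\in\{122,113,112\}$ and $\mathbf d^2=011112$.
- For $a_1=1$: $\mathbf d^1\in\{023,022\}$, $\mathbf d^2=001122$ and $\mathbf d^3=000111112$.

If $\det\Theta\ne0$, then $\mathbf d^0=\emptyset$. Otherwise $\mathbf d^0=(e)$. Factoring the rank-one adjugate of $\Theta$ gives $e+\delta\le3$. Moreover, $\mathcal E_0\otimes S_1=\mathcal O(-e)^2$ is a subbundle of $\mathcal E_1$.

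*If $e=1$,* then (11) forces $a_1=3$, and the subbundle excludes $122$.

*If $e=2$,* then $\delta\le1$ excludes $111$. The subbundle $\mathcal O(-2)^2$ cannot lie in a rank-two summand of larger degree, which excludes $113$ and $023$. For the same reason, it maps onto the $\mathcal O(-2)$ summands in the remaining cases. Thus
$$M_{1,2}=S_1M_{0,2}\qquad(e=2).\tag{12}$$

*If $e=3$,* the image of $\Theta$ has rank $3$ and degree $3$. It is therefore $W\otimes\mathcal O(1)$ for a basepoint free net $W\subset S_3$. This net has a single linear syzygy $sw_1+tw_2=0$, with $w_1,w_2$ independent. We obtain
$$0\to\mathcal O(-3)^2\to\mathcal E_1\to\mathcal O(1)\to0.$$
Under the connecting isomorphism $W\cong H^1(\mathcal O(-4))$, its class is $(w_1,w_2)$. Hence $H^0(\mathcal O(2))\to H^1(\mathcal O(-2))^2$ is surjective. So $h^0(\mathcal E_1(1))=1$, which forces $\mathbf d^1=122$.

Exactly the 20 triples $(a_1,\mathbf d^0,\mathbf d^1)$ in the table remain. Each determines the Hilbert function, and is determined by it.

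### Step 3. The resolutions

Since $S/\mathfrak a$ is level, all relations of $M^1$ have degree $a_2$, and its generators have smaller degree. Its Hilbert function therefore determines its resolution. The module $M^3$ has length at most one.

It remains to identify $M^2$. List its Hilbert function starting from degree $0$.

For $a_1=3$, it is supported in degrees $0$ and $1$. It is a sum of copies of $\Bbbk(-1)$, or else is cyclic by (12), with Hilbert function $(1,2)$ or $(1,1)$.

For $a_1=2$, use (10) and (12). The Hilbert functions $(0,2,1)$, $(0,1,1)$ and $(0,0,1)$ give shifted duals of $S/(s,t)^2$, $S/(s,t^2)$ and $\Bbbk$, up to a change of coordinates. The functions $(1,2,1)$ and $(1,1,1)$ give cyclic modules with one-dimensional socle. These are complete intersections of degrees $(2,2)$ and $(1,3)$.

For $a_1=1$, (10) shows that $M^2$ is dual to a cyclic module.

- The function $(1,2,2,1)$ gives a complete intersection of degrees $(2,3)$, by (12).
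- The function $(0,2,2,1)$ gives the dual of $S/((q_1)+(s,t)^3)$, with $q_1$ a quadric.
- The function $(0,1,2,1)$ gives the dual of $S/((q_1,q_2)+(s,t)^3)$, with $q_1,q_2$ independent quadrics. This is row 18 if they are coprime, and row 19 otherwise.

The resolutions of these modules are those displayed. So there are at most 21 Betti tables.

### Step 4. Existence

Row 1 occurs by Theorem A.

For each explicit example, one checks basepoint freeness and reads $\mathbf d^0$ and $\delta$ from $\Theta$. The number $a_1$ is the least degree of a syzygy with coefficients in $S$. By Step 2, these data determine $\mathbf d^1$, except in rows 2 and 13. In those two examples, the first two forms are divisible by $s^2$ and the last two by $t^2$. This gives two syzygies of bidegree $(1,1)$, so $\mathbf d^1=113$.

For row 12, the pairs $(\xi',\xi'')$ with $a_1=2$ that satisfy (9) form an irreducible variety. On it, the conditions $\det\Theta\ne0$ and $\dim\mathfrak a_4=1$ are open. They are nonempty by rows 13 and 15 respectively, so a general member satisfies both.

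Finally, examples 18 and 19 contain $s(uq_1+vq_2)$ and $t(uq_1+vq_2)$, with $(q_1,q_2)=(s^2,t^2)$ and $(s^2,st)$ respectively. The connecting map in Step 1 then gives $q_1\zeta''=q_2\zeta'$.

An element of $M^2$ has the form $w'\zeta''=-w''\zeta'$, with $w'\zeta'=w''\zeta''=0$. It is therefore killed by $q_1$ and $q_2$. So these are the quadrics of Step 3, and both rows occur. This proves Theorem B. ∎
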